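\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\makeatletter
\def\@part[#1]#2{\refstepcounter{part}%
  {\noindent\Large\bfseries\thepart\hspace{1em}#2\par}\nobreak\vskip 2ex\@afterheading}
\makeatother
\numberwithin{equation}{section}
\newcommand{\para}[1]{\medskip\noindent\refstepcounter{equation}(\theequation)\ \textit{#1}\ }
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bA}{\mathbb{A}}\newcommand{\bC}{\mathbb{C}}\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}\newcommand{\bR}{\mathbb{R}}
\newcommand{\frg}{\mathfrak{g}}\newcommand{\frl}{\mathfrak{l}}\newcommand{\frs}{\mathfrak{s}}
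\newcommand{\frm}{\mathfrak{m}}\newcommand{\frp}{\mathfrak{p}}\newcommand{\frA}{\mathfrak{A}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ad}{\mathrm{Ad}}\newcommand{\ad}{\mathrm{ad}}\newcommand{\Lie}{\mathrm{Lie}\,}
\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\End}{\mathrm{End}}\newcommand{\vep}{\varepsilon}

\begin{document}

\title{\textbf{Lie's third theorem for affine Kac--Moody algebras\\
and the smoothness of ind-groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that no affine Kac--Moody algebra is the Lie algebra of a
Lie group modelled on a complete locally convex space. The group is not
assumed to be regular, analytic, or to have an exponential function. The
obstruction is a one-form carried by every smooth family of polynomial loops.
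It shows that any Lie group acting linearly over a finitely generated
commutative algebra $A$ does so through a locally finite Lie algebra. It also
shows that the smooth connected ind-subgroups of $\GL_n(A)$ are exactly the
unions of algebraic groups, and that $\Aut(\bA^n)$ is singular for $n\ge2$.
In the opposite direction, every Lie algebra of countable dimension embeds in
the Lie algebra of a polynomial group law on infinite affine space.
\end{abstract}

\section*{Introduction}
The integrability problem asks which infinite-dimensional Lie algebras belong
to Lie groups; it is problem (FP3) in Neeb's survey \cite{neeb}. Chapter I
settles it for the affine Kac--Moody algebras, for polynomial current
algebras, and for their real forms and central extensions. None of them is
integrable (Theorem \ref{A}).

There is an easy objection to integrating these algebras: an element such as
$h\otimes z$ cannot generate a one-parameter group, because its adjoint action
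is not locally finite. This only excludes Lie groups with an exponential
function. Whether every Lie group with a complete model space has one was a
long-standing question, going back to Milnor \cite{mil} and still listed as
open in \cite{gn}. Han and Saluta \cite{hs} have now answered it in the
negative. They also constructed, from a graded nil algebra, a non-regular Lie
group of countable dimension; that group does have an exponential function.
We shall see that countable dimension does not restore the easy objection.
There are Lie groups modelled on $\bR^{(\bN)}$ which have no exponential
function and whose Lie algebras contain any given affine algebra (Theorem
\ref{D}). A different obstruction is therefore required.

The closest earlier result is due to Fishel, Grojnowski and Teleman
\cite[\S5]{fgt}. They deduced from the failure of Hodge decomposition that the
algebraic loop group is not locally an increasing union of complex manifolds.
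This concerns one group, with its algebraic structure. A Lie group with the
same Lie algebra need not be that group, nor contain its root subgroups, nor
be analytic; indeed, a connected ind-group can have proper closed subgroups
with the same Lie algebra \cite{fk}. Our obstruction needs only two curves
through the identity and their commutator, so it applies to all candidates at
once. It is local and elementary, and it yields a general local finiteness
theorem for linear groups (Theorem \ref{B}).

Chapter II concerns the ind-groups of Shafarevich \cite{sha}. Unions of
algebraic groups are smooth, while Furter and Kraft \cite{fk} showed that
$\Aut(\bA^2)$ is not smooth in their strong sense. For connected groups that
are linear over a finitely generated commutative algebra, we prove that even
their weaker notion of smoothness holds only for unions of algebraic groups.
We also show that it fails for $\Aut(\bA^n)$, for all $n\ge2$ (Theorem
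\ref{C}). The chapter ends with the proof of Theorem \ref{D}, which shows that
commutativity of the coefficients cannot be dropped.

Several ingredients come from algebraic $K$-theory. The passage from a
polynomial loop to a nilpotent matrix is Higman's linearisation, as used in
\cite[Ch.~XII]{bass}. The link between such loops over singular rings and
differential forms which are regular only on a resolution appears in
\cite{sri,chww}. We prove directly what we need of this. Chapter II uses the
infinite sum rings of Karoubi and Wagoner \cite{wag}.

\section*{Definitions and Notation}
Throughout, $\bK$ is $\bR$ or $\bC$, and $\bK^{(\bN)}$ is the space of finite
sequences with its finest locally convex topology. An associative or Lie
algebra is \textit{locally finite} if its finitely generated subalgebras are
finite-dimensional.

\para{Formal families.} The letter $R$ denotes a power series ring
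$\bC[[x_1,\dots,x_m]]$, with maximal ideal $\frm$, and $\Omega_R$ is the free
$R$-module on the $dx_i$. Tensor products are algebraic. Thus $V\otimes R$
consists of the series whose coefficients span a finite-dimensional subspace
of $V$, and $\bC[z]\otimes R=R[z]$.

\para{Lie groups.}\label{lie} Lie groups are smooth and modelled on complete
Hausdorff locally convex spaces, as in \cite{mil}. Complex Lie groups are
regarded as real ones. A \textit{plot} is the germ at $0$ of a smooth map
$p:\bR^m\to G$ with $p(0)=e$; when $m=1$ we call it a \textit{curve}.

In a complete locally convex space of countable dimension, a compact set
spans a finite-dimensional subspace. Indeed, its closed absolutely convex hull
is the unit ball of a Banach space, to which Baire's theorem applies. Smooth
maps from $\bR^m$ to such a space therefore have locally finite-dimensional
range.

If $A$ is a complex algebra of countable dimension, a homomorphism
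$G\to\GL_n(A)$ is called \textit{smooth} if it is smooth as a map to $M_n(A)$,
with the finest locally convex topology. It then takes plots, by Taylor
expansion, to elements of $\GL_n(A\otimes R)$.

\para{Ind-groups.} We follow \cite{fk} and work over $\bC$. An ind-group is
\textit{nested} if it has an admissible filtration by algebraic subgroups. We
call it \textit{smooth} if it has an admissible filtration by closed
subvarieties $V_k$, each non-singular at $e$. (This is \textit{geometric}
smoothness in \cite{fk}, which is weaker than \textit{strong} smoothness.)
A curve in an ind-group is a $\bC[[s]]$-point of some $V_k$, centred at $e$.
The groups $\GL_n(A)$ and $\Aut(\bA^n)$ get their ind-structures from the
coefficients of the pair $(g,g^{-1})$.

\bigskip
\part{The obstruction to integrability}

\section{Statements}
\para{Affine algebras.} A Lie algebra is \textit{integrable} if it is
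isomorphic to the Lie algebra of some Lie group. No topology is prescribed,
and complex Lie algebras are regarded as real ones.

\begin{maintheorem}\label{A}
The following Lie algebras, and all their real forms, are not integrable:
\begin{enumerate}
\item the affine Kac--Moody algebras, twisted or untwisted, with or without
the central element and with or without the degree derivation;
\item the current algebras $\frs\otimes A$, and their central extensions of
countable dimension, where $\frs\neq0$ is complex semi-simple and $A$ is a
finitely generated commutative algebra of positive Krull dimension.
\end{enumerate}
\end{maintheorem}

\noindent This is a special case of the following criterion.

\begin{theorem}\label{crit}
Let $\frg$ be a real or complex Lie algebra of countable dimension, and let
$\frg'\supseteq[\frg,\frg]$ be a subspace of finite codimension. Let $M$ be the
quotient of $\frg'$ by its centre, complexified if $\frg$ is real. Assume that
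$M$ is free of finite rank over a finitely generated commutative $\bC$-algebra
$A$, whose action commutes with that of $\frg'$. If $\frg$ is integrable, then
$\frg'$ is locally finite.
\end{theorem}

\begin{remark}
(i) Gl\"ockner \cite[Thm.~5.1]{gl} proved that locally finite Lie algebras of
countable dimension are integrable. When $\frg'=\frg$, the criterion is
therefore necessary and sufficient.

(ii) The criterion does not apply to Kac--Moody algebras of indefinite type,
and we make no claim about those.
\end{remark}

\para{Linear groups.} Behind the criterion is a statement in which the group
may have any dimension.

\begin{maintheorem}\label{B}
Let $A$ be a finitely generated commutative $\bC$-algebra. Let $G$ be a Lie
group or a smooth ind-group, and let $\rho:G\to\GL_n(A)$ be a smooth,
respectively algebraic, homomorphism. Then $d\rho(\Lie G)$ generates a locally
finite associative subalgebra of $M_n(A)$.
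\end{maintheorem}

\section{A one-form on polynomial loops}\label{form}
\para{Nilpotent matrices.} Let $F$ be the fraction field of $R$. For a
nilpotent $N\in M_r(F)$, choose $h\in\GL_r(F)$ such that $h^{-1}Nh$ is strictly
upper triangular, and set
\begin{equation}\label{liou}
\beta(N):=\Tr\,(N\cdot dh\cdot h^{-1})\in F\otimes_R\Omega_R .
\end{equation}
Up to sign, this is the Liouville form on the cotangent bundle of the flag
variety, evaluated on a lift of $N$ to the Springer resolution.

\begin{lemma}\label{nil}
The form $\beta(N)$ does not depend on $h$. Moreover:
\begin{enumerate}
\item $\beta(TNT^{-1})=\beta(N)+\Tr\,(NT^{-1}dT)$ for $T\in\GL_r(F)$.
\item If $N$ is block upper triangular, with diagonal blocks $N_1,N_2$, then
$\beta(N)=\beta(N_1)+\beta(N_2)$.
\item If $N\in M_r(R)$, then $\beta(N)\in\Omega_R$.
\item If $N\in M_r(R)$ and $\phi:R\to R'$ is a local homomorphism of power
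series algebras, then $\beta(\phi N)=\phi\,\beta(N)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing $h$ by $hb$, with $b$ upper triangular, adds the term
$\Tr\,(h^{-1}Nh\cdot db\,b^{-1})$, which is zero. If $h'$ is another choice,
the Bruhat decomposition gives $h'=hb\pi b'$, with $b,b'$ upper triangular and
$\pi$ a permutation matrix. Both $hb$ and $h'b'^{-1}=hb\pi$ are permitted
choices, and they give the same form because $\pi$ is constant. This proves
independence. For (1), use $Th$; for (2), use a block diagonal $h$.

Let $\frp\subset R$ be a prime of height one, so that $R_\frp$ is a discrete
valuation ring. A complete $N$-stable flag in $F^r$ meets $R_\frp^r$ in a flag
of direct summands. We may thus choose $h\in\GL_r(R_\frp)$, and the
coefficients of $\beta(N)$ lie in $R_\frp$. Since $R$ is normal, (3) follows.

Statement (4) is clear when $\phi$ adjoins new variables, as the same $h$ can
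be used. It also holds when $\phi$ sets one coordinate $x$ to zero: choose
$h\in\GL_r(R_{(x)})$ and reduce \eqref{liou} modulo $x$ and $dx$. A general
$\phi:\bC[[x]]\to\bC[[y]]$ is the inclusion in $\bC[[x,y]]$, followed by
setting the coordinates $x_i-\phi(x_i)$ to zero, one at a time.
\end{proof}

\para{Linearisation.} Let $g=g_0+g_1z+\dots+g_kz^k\in\GL_n(R[z])$, where
$k\ge1$ and $g_k$ may vanish. Put $w=z^{-1}$ and $P=w^kg\in M_n(R[w])$. The
leading coefficient $g_0$ of $P$ is invertible. Division by $P$ therefore
identifies $R[w]^n/P\,R[w]^n$ with the free module $V_k$ of vector polynomials
of degree less than $k$.

Let $N_P$ be the matrix of multiplication by $w$ on this quotient, in the
monomial basis of $V_k$. It is nilpotent, because $g^{-1}$ is a polynomial in
$z$. We define
\[
\beta(g):=\beta(N_P)\in\Omega_R .
\]
This commutes with local homomorphisms, by Lemma \ref{nil}.4, and $\beta(1)=0$.

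\begin{proposition}\label{cocycle}
The form $\beta(g)$ does not depend on $k$. For $g,h\in\GL_n(R[z])$,
\begin{equation}\label{mult}
\beta(gh)=\beta(g)+\beta(h)-\vep(g,h),\qquad
\vep(g,h):=\Tr\,\bigl(g_0^{-1}dg_0\cdot h_1h_0^{-1}\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Let $P=w^kg$ and $Q=w^lh$, with $k,l\ge1$. Consider the isomorphism
\[
T:V_l\oplus V_k\to V_{k+l},\qquad (q,r)\mapsto Pq+r .
\]
The multiples of $P$ form a submodule of $R[w]^n/PQ\,R[w]^n$, isomorphic to
$R[w]^n/Q\,R[w]^n$. Hence $T^{-1}N_{PQ}T$ is block upper triangular, with
diagonal blocks $N_Q$ and $N_P$. Parts (1) and (2) of Lemma \ref{nil} give
\[
\beta(N_{PQ})=\beta(N_P)+\beta(N_Q)+\Tr\,(T^{-1}N_{PQ}\,dT).
\]

We have $dT(q,r)=dP\cdot q$, so the last trace can be computed on $V_l$. Write
\[
\theta=P^{-1}dP=g^{-1}dg=\theta_0+\theta_1w^{-1}+\cdots,
\]
and let $q_{l-1}$ be the coefficient of $w^{l-1}$ in $q$. Reduction modulo $PQ$
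gives
\[
N_{PQ}(dP\cdot q)=w\,dP\cdot q-PQ\,h_0^{-1}\theta_0\,q_{l-1}.
\]
The $V_l$-component of $T^{-1}v$ is the polynomial part $[P^{-1}v]_+$ of the
expansion at $w=\infty$. We therefore need the trace of
\[
q\longmapsto[w\theta q]_+-Q\,h_0^{-1}\theta_0\,q_{l-1}.
\]
The terms in $w^l$ cancel. On the diagonal, the first summand contributes
$\theta_1$ in each of the $l$ degrees. The second contributes
$-h_1h_0^{-1}\theta_0$, in degree $l-1$ only. The trace is thus
$l\,\Tr\,\theta_1-\vep(g,h)$.

Now $\Tr\,\theta=d\log\det g$ is independent of $z$, because $\det g$ is a unit
of $R[z]$. So $\Tr\,\theta_1=0$, and \eqref{mult} holds for the degree bounds
$k$, $l$ and $k+l$. The case $h=1$, $l=1$ shows that the bound is immaterial.
\end{proof}

\section{Proof of Theorem \ref{B}}
We first isolate the consequence of smoothness that we use.

\begin{definition}\label{adm}
Let $\cC$ be a set of elements $a(s)\in\GL_n(A\otimes\bC[[s]])$ with $a(0)=1$.
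Let $L\subset M_n(A)$ be the complex span of the $a'(0)$, and $\frA$ the unital
complex algebra generated by $L$. We call $\cC$ \textit{admissible} if:
\begin{itemize}
\item[(a)] $L$ is a Lie algebra, and the Taylor coefficients of each $a\in\cC$
lie in $\frA$;
\item[(b)] for any $a,b\in\cC$, there is a $C\in\GL_n(A\otimes\bC[[s,t,u]])$
with
\[
C(s,t,0)=1,\qquad C(s,t,st)=a(s)\,b(t)\,a(s)^{-1}b(t)^{-1}.
\]
\end{itemize}
\end{definition}

\noindent Admissibility is preserved by unital algebra homomorphisms
$M_n(A)\to M_{n'}(A')$.

\begin{lemma}\label{had}
In the situation of Theorem \ref{B}, the images of the curves in $G$ form an
admissible set, and $L$ is the complex span of $d\rho(\Lie G)$.
\end{lemma}
\begin{proof}
By smoothness, every vector in $\Lie G$ is tangent to a curve. If $a$ is the
image of a curve $\gamma$, then $a'=a\cdot d\rho(\gamma^{-1}\gamma')$. The
Taylor coefficients of the last factor lie in $L$, and (a) follows by
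induction on the order.

The commutator $c(s,t)$ of two curves equals $e$ on both axes. For a Lie
group, choose a chart centred at $e$. In this chart, $c(s,t)=st\cdot f(s,t)$,
where
\[
f(s,t)=\int_0^1\!\!\int_0^1(\partial_1\partial_2c)(\lambda s,\mu t)\,
d\lambda\,d\mu
\]
is smooth, the model space being complete. The plot given in the chart by
\begin{equation}\label{plot}
(s,t,u)\longmapsto u\cdot f(s,t)
\end{equation}
equals $e$ for $u=0$ and $c$ for $u=st$. Its image under $\rho$ satisfies (b).

For an ind-group, $c$ is a $\bC[[s,t]]$-point of some $V_k$ which is
non-singular at $e$. The same construction applies in formal coordinates on
$V_k$.
\end{proof}

\noindent It remains to prove the following.

\begin{proposition}\label{locfin}
If $A$ is commutative and finitely generated, and $\cC$ is admissible, then
$\frA$ is locally finite.
\end{proposition}

\para{The trace form.} The next lemma is the heart of the matter. In it and in
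Lemma \ref{const}, $A=\bC[z]$ and $\cC$ is admissible.

\begin{lemma}\label{trace}
For all $X,Y\in L$, the polynomial $\Tr\,(XY)$ is constant.
\end{lemma}
\begin{proof}
We may assume that $X=a'(0)$ and $Y=b'(0)$, with $a,b\in\cC$. Write
$X=X_0+X_1z+\cdots$, and likewise for $Y$. Let $c$ be the commutator of
$a=a(s)$ and $b=b(t)$. Applying \eqref{mult} to both sides of $ab=c\cdot ba$
gives
\[
\beta(c)=\vep(b,a)-\vep(a,b)+\vep(c,ba).
\]
Since $c\equiv1\pmod{\frm^2}$ and $ba\equiv1\pmod\frm$, the last term lies in
$\frm^2\Omega_R$. Consequently,
\[
\beta(c)\equiv\Tr\,(Y_0X_1)\,s\,dt-\Tr\,(X_0Y_1)\,t\,ds\pmod{\frm^2\Omega_R},
\]
and the value of $d\beta(c)$ at the origin is
\begin{equation}\label{curv}
\Tr\,(X_0Y_1+X_1Y_0)\,ds\wedge dt .
\end{equation}

Now take $C$ as in (b). The two-form $d\beta(C)$ is regular in $(s,t,u)$. It
restricts to zero on the surface $u=0$, and to $d\beta(c)$ on the surface
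$u=st$. These surfaces have the same tangent plane at the origin, so
\eqref{curv} vanishes.

Thus the derivative of $\Tr\,(XY)$ vanishes at $z=0$. Translating $z$, we find
that it vanishes everywhere.
\end{proof}

\para{Eigenvalues.} The trace form controls the semi-simple part of $L$. For
the central part, we use the following fact about units.

\begin{lemma}\label{unit}
Let $K$ be a field containing $\bC$. If $D=1+D_1s+D_2s^2+\cdots$ is a unit of
$K\otimes\bC[[s]]$, then all the $D_i$ lie in $\bC$.
\end{lemma}
\begin{proof}
Otherwise some $D_i$ is transcendental over $\bC$. There is then a valuation
$v$ on $K$, trivial on $\bC$, with $v(D_i)<0$. For a non-zero element of
$K\otimes\bC[[s]]$, define $v$ to be the least valuation of a coefficient. This
exists, since $v$ takes finitely many values on a finite-dimensional complex
subspace. By considering the first coefficients at which the minima are
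attained, we see that $v$ is additive on products. But $v(D)<0$ and
$v(D^{-1})\le0$, which contradicts $v(1)=0$.
\end{proof}

\begin{lemma}\label{const}
The characteristic polynomial of every element of $\frA$ has constant
coefficients.
\end{lemma}
\begin{proof}
Let $K$ be an algebraic closure of $\bC(z)$, and let $W_1,\dots,W_r$ be the
composition factors of $K^n$ under $K\cdot L$. Let $\bar L$ be the image of $L$
in $\End_K(\bigoplus W_j)$, and $\frl$ its $K$-span. We shall show that $\bar L$
acts by complex matrices in suitable bases of the $W_j$. This implies the
lemma.

The Lie algebra $\frl$ has a faithful semi-simple representation, so it is
reductive. Its centre acts on each $W_j$ by scalars. The trace form is
non-degenerate on $\frs=[\frl,\frl]$, and the centre is orthogonal to $\frs$.
By Lemma \ref{trace}, the form is complex-valued on $\bar L$.

Choose a $K$-basis $Y_1,\dots,Y_d$ of $\frs$ inside $[\bar L,\bar L]$. Its Gram
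matrix is complex and invertible. It follows that the $\frs$-component of any
$X\in\bar L$ lies in $S:=\bigoplus\bC Y_i$. In particular, $S=[\bar L,\bar L]$
is a complex Lie algebra with $K\otimes S=\frs$, and so is semi-simple. By
highest weight theory, $S$ acts by complex matrices in a suitable basis of each
$W_j$.

The central component of $X$ acts on $W_j$ by the scalar
$\Tr\,(X|W_j)/\dim W_j$. To see that this is complex, we may take $X=a'(0)$,
with $a\in\cC$. By (a), both $a$ and $a^{-1}$ preserve the composition series.
The determinant of $a$ on $W_j$ is then a unit of $K\otimes\bC[[s]]$, of the
form $1+s\,\Tr\,(X|W_j)+\cdots$, and Lemma \ref{unit} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{locfin}]
Fix $Z\in\frA$. Let $B$ be the coordinate ring of the normalisation of an
irreducible curve in $\mathrm{Spec}\,A$. By Noether normalisation, $B$ is free
of some finite rank $r$ over a subring $\bC[z]$. We obtain homomorphisms
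\[
M_n(A)\to M_n(B)\hookrightarrow M_{nr}(\bC[z]).
\]
Apply Lemma \ref{const} to the image of $\cC$. By the Cayley--Hamilton theorem,
the image of $Z$ in $M_n(B)$ satisfies a monic polynomial with complex
coefficients. The eigenvalues of $Z$ along the curve thus lie in a finite set,
and its characteristic polynomial is constant there.

As the curve was arbitrary, the coefficients of the characteristic polynomial
of $Z$ are constant on each irreducible component of $\mathrm{Spec}\,A$. They
are therefore algebraic over $\bC$ as elements of $A$, and $Z$ is algebraic
over $\bC$ as well. Finally, $\frA\subset M_n(A)$ satisfies a polynomial
identity. Kaplansky's solution of the Kurosh problem for such algebras
\cite{kap} states that an algebraic algebra over a field which satisfies a
polynomial identity is locally finite.
\end{proof}

\section{Proof for affine algebras}
We apply Proposition \ref{locfin} to the adjoint representation. The degree
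derivation of an affine algebra does not commute with $A$, so we first remove
it from our plots.

\begin{proof}[Proof of Theorem \ref{crit}]
Let $G$ be a Lie group with Lie algebra $\frg$, and let
$\ell:\frg\to\frg/\frg'$ be the projection. For a plot $p$, the form
$\xi=p^{-1}dp$ and the maps $\Ad(p)v$, for $v\in\frg$, have locally
finite-dimensional range (\S\ref{lie}). They satisfy
\begin{equation}\label{ode}
d\,(\Ad(p)v)=\Ad(p)[\xi,v].
\end{equation}
Since $\ell$ vanishes on $[\frg,\frg]$, this shows that $\ell\circ\Ad(p)=\ell$.
The Maurer--Cartan equation shows that $\ell(\xi)$ is closed. Let $\varphi_p$ be
its primitive which vanishes at the origin. Then
$\varphi_{pp'}=\varphi_p+\varphi_{p'}$ for pointwise products of plots, and
$\varphi$ commutes with substitution of parameters. Call $p$
\textit{horizontal} if $\varphi_p=0$.

The finite-dimensional inverse function theorem gives a plot $q$, parametrised
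by $\frg/\frg'$, with $\varphi_q(\tau)=\tau$. For any plot $p$, the plot
\[
p^\flat:=p\cdot q(-\varphi_p)
\]
is horizontal, and it agrees with $p$ wherever $\varphi_p$ vanishes. If $p$ is
a curve tangent to $X\in\frg'$, then so is $p^\flat$.

For a horizontal plot, $\xi$ takes values in $\frg'$. By \eqref{ode}, the
Taylor coefficients of $\Ad(p)$ lie in the associative algebra generated by
$\ad\,\frg'$. They consequently act $A$-linearly on $M\cong A^n$. The images of
the $n$ basis vectors have locally finite-dimensional range, and the same holds
for $p^{-1}$. So the Taylor series of $\Ad(p)$ defines an element of
$\GL_n(A\otimes R)$.

Let $\cC$ be the set obtained in this way from the horizontal curves. Then $L$
is the complex span of the image of $\frg'$ in $\End_A(M)$, and condition (a)
of Definition \ref{adm} holds. For (b), let $c$ be the commutator of two
horizontal curves, and let $p$ be the plot \eqref{plot}. The function
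$\varphi_p$ vanishes on both surfaces $u=0$ and $u=st$. Hence $p^\flat$ still
restricts to $e$ and to $c$ on them, and we take $C=\Ad(p^\flat)$.

By Proposition \ref{locfin}, the image of $\frg'$ in $\End_A(M)$ is locally
finite. We recover $\frg'$ from this image by two central extensions. These
preserve local finiteness, since a central extension of a finite-dimensional
Lie algebra has a finite-dimensional derived algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
In case (2), take $\frg'=\frg$, so that $M=\frs\otimes A$. If $f\in A$ is
transcendental over $\bC$, and $e,h$ belong to an $\mathfrak{sl}_2$-triple in
$\frs$, then $h\otimes f$ and $e\otimes1$ generate an infinite-dimensional
subalgebra. So $\frg$ is not locally finite.

In case (1), take $\frg'=[\frg,\frg]$, which has codimension at most one. Then
$M$ is the loop algebra of a simple Lie algebra $\frs$, twisted by a diagram
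automorphism $\sigma$ of order $k\le3$ \cite[Ch.~7--8]{kac}. It is free of
finite rank over $A=\bC[z^k,z^{-k}]$. It contains $\frs^\sigma\otimes A$, so it
is not locally finite.

Real forms lead to the same modules $M$, and local finiteness is unaffected by
complexification. In all cases, Theorem \ref{crit} applies.
\end{proof}

\bigskip
\part{Smoothness of ind-groups}

\section{Singular ind-groups}
\begin{maintheorem}\label{C}\hfill
\begin{enumerate}
\item Let $A$ be a finitely generated commutative $\bC$-algebra. A connected
closed ind-subgroup of $\GL_n(A)$ is smooth if and only if it is nested.
\item For $n\ge2$, the ind-group $\Aut(\bA^n)$ is not smooth.
\end{enumerate}
\end{maintheorem}

\begin{proof}[Proof of (1)]
Nested ind-groups are smooth. Conversely, let $G$ be smooth. By Theorem
\ref{B}, the unital algebra $\frA$ generated by $\Lie G$ is an increasing union
of finite-dimensional unital subalgebras $\frA_j$.

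A connected ind-group has an admissible filtration by irreducible varieties
\cite{fk}, which we may assume to contain $e$. Each of these lies in the unique
component $V$ through $e$ of some $V_k$ which is non-singular at $e$. The
linear span of $V$ in $M_n(A)$ is spanned by the Taylor coefficients of curves
in $V$. By Lemma \ref{had}, it is contained in $\frA$; being
finite-dimensional, it is contained in some $\frA_j$. The algebraic groups
$G\cap\frA_j^\times$ therefore form an admissible filtration of $G$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $J(g)\in\GL_n(\bC[z])$ be the Jacobian matrix of $g\in\Aut(\bA^n)$ at the
point $(z,0,\dots,0)$. The map $J$ is a morphism of ind-varieties. Put
\[
\lambda=(s,t,0,\dots,0),\qquad v=(t,-s,0,\dots,0)^{\mathsf T},
\]
so that $\lambda v=0$, and consider the family of automorphisms
\[
p(s,t):x\longmapsto x+(\lambda x)^2\,v .
\]
Then $J(p)=1+2sz\,v\lambda$, whose linearisation is the matrix
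$N=-2s\,v\lambda$. In \eqref{liou}, we may take for $h$ any invertible matrix
with first column $v$. This gives
\[
\beta(J(p))=-2s\,\lambda\,dv=-2s\,(s\,dt-t\,ds),\qquad
d\beta(J(p))=-6s\,ds\wedge dt .
\]

Suppose that $p$ factors through a closed subvariety $V$ which is non-singular
at $e$. By Lemma \ref{nil}, the form $d\beta(J(p))$ is the pull-back of a
regular two-form on the formal completion of $V$ at $e$. The coefficients of
$p-\mathrm{id}$ and $p^{-1}-\mathrm{id}$ are cubic forms in $s,t$. Formal
coordinates on $V$ thus pull back to $\frm^3$, and two-forms pull back to
$\frm^4\,ds\wedge dt$. This is a contradiction.
\end{proof}

\section{Group laws on infinite affine space}
We now show that the obstruction disappears over suitable non-commutative
rings. A map between vector spaces is called \textit{polynomial} if its
restriction to each finite-dimensional subspace is a polynomial map with
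finite-dimensional range.

\begin{maintheorem}\label{D}
Let $\frl\neq0$ be a Lie algebra of countable dimension over $\bK$. There is a
group structure on $\bK^{(\bN)}$, with polynomial multiplication and inversion,
whose Lie algebra contains $\frl$. It is a Lie group in which no non-zero
element of $\frl$ is tangent to a one-parameter subgroup. In particular, it has
no exponential function.
\end{maintheorem}

\para{An infinite sum ring.} Let $e_0,e_1,\dots$ be the standard basis of
$\bK^{(\bN)}$, and define operators $u_0e_m=e_{2m}$ and $u_1e_m=e_{2m+1}$. Their
transposes $v_0,v_1$ satisfy $v_iu_j=\delta_{ij}$ and $u_0v_0+u_1v_1=1$. The
images of the operators $u_1^ju_0$, for $j\ge0$, form a direct sum
decomposition of $\bK^{(\bN)}$. Hence
\[
\sigma(c):=\sum\nolimits_{j\ge0}u_1^ju_0\,c\,v_0v_1^j
\]
is a unital endomorphism of the algebra $\End(\bK^{(\bN)})$, and
\begin{equation}\label{swindle}
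\sigma(c)=u_0\,c\,v_0+u_1\,\sigma(c)\,v_1 .
\end{equation}
Let $\Lambda_0$ be the smallest $\sigma$-stable subalgebra containing the $u_i$
and $v_i$; it has countable dimension. Set
$\Lambda=U(\frl)\otimes_\bK\Lambda_0$. For a commutative $\bK$-algebra $S$,
define
\[
H(S):=\varinjlim\nolimits_n\GL_n(\Lambda\otimes_\bK S).
\]

\begin{lemma}\label{lift}
If $S'\to S$ is surjective, then so is $H(S')\to H(S)$.
\end{lemma}
\begin{proof}
Extend $\sigma$ to $\Lambda\otimes S$, acting on the factor $\Lambda_0$, and
apply it to matrices entry by entry. Let $g\in\GL_n(\Lambda\otimes S)$. Put
$U=(u_01_n,\,u_11_n)$, and let $V$ be the block column with entries $v_01_n$
and $v_11_n$. Then $UV=1_n$ and $VU=1_{2n}$. By \eqref{swindle}, the involution
$\left(\begin{smallmatrix}0&U\\V&0\end{smallmatrix}\right)$ conjugates
$1_n\oplus g\oplus\sigma(g)$ to $\sigma(g)\oplus1_{2n}$.

It follows that $g$ is trivial in the abelianisation of $H(S)$. By Whitehead's
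lemma \cite{bass}, it is a product of elementary matrices, and these lift to
$H(S')$.
\end{proof}

\para{A retraction.} Let $M_\infty(\Lambda)$ be the algebra of matrices with
finitely many non-zero entries, and set $E=M_\infty(\Lambda)^{2}$. We regard
$E$ as the functor $S\mapsto E\otimes S$. The map $i(g)=(g-1,\,g^{-1}-1)$
embeds $H$ in $E$, as the subfunctor defined by $x+y+xy=x+y+yx=0$.

\begin{lemma}\label{retract}
There is a morphism of functors $r:E\to H$ with $r\circ i=\mathrm{id}$.
\end{lemma}
\begin{proof}
Exhaust $E$ by finite-dimensional subspaces $0=E_0\subset E_1\subset\cdots$,
and let $H_k=H\cap E_k$, a closed subscheme of $E_k$. Suppose that $r$ has been
defined on $E_k$, and is the identity on $H_k$. The scheme-theoretic union
$Z=E_k\cup H_{k+1}$ has coordinate ring
$\cO(E_k)\times_{\cO(H_k)}\cO(H_{k+1})$. The functor $H$ preserves fibre
products of rings. So $r$ and the identity of $H_{k+1}$ glue to an element of
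$H(\cO(Z))$. By Lemma \ref{lift}, this lifts to $H(\cO(E_{k+1}))$, which
completes the inductive step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $E^{(\bN)}$ be the additive group of finite sequences in $E$, and put
$\Gamma=H\times E^{(\bN)}$. We construct an isomorphism of functors
$\Gamma\cong E^{(\bN)}$. Given $(h;y_1,y_2,\dots)$, define recursively
\[
h_0=h,\qquad x_k=i(h_{k-1})+y_k,\qquad h_k=r(x_k)^{-1}h_{k-1}.
\]
If $y_k=0$, then $h_k=1$. As $i(1)=0$, the sequence $(x_k)$ is finite.
Conversely, a finite sequence $(x_k)$ determines
\[
h_{k-1}=r(x_k)\,r(x_{k+1})\cdots,\qquad y_k=x_k-i(h_{k-1}),\qquad h=h_0,
\]
where the product is finite because $r(0)=1$. The two constructions are
mutually inverse and natural in $S$.

The group law of $\Gamma$ thus becomes a polynomial group law on
$E^{(\bN)}\cong\bK^{(\bN)}$. A map on $\bK^{(\bN)}$ is smooth if its
restrictions to finite-dimensional subspaces are smooth \cite{gl}. Hence
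$\Gamma(\bK)$ is a Lie group. Its Lie algebra can be read off from the points
over Artinian rings. It is the sum of $M_\infty(\Lambda)$, with the commutator
bracket, and the abelian Lie algebra $E^{(\bN)}$. It contains
$\frl\subset U(\frl)\subset\Lambda$, in the top left corner.

A one-parameter subgroup tangent to $X\in\frl$ would project to a smooth curve
$\gamma$ in $1+M_\infty(\Lambda)$, with $\gamma(0)=1$ and $\gamma'=\gamma X$.
The derivatives $\gamma^{(k)}(0)=X^k$ would then span a finite-dimensional
space. If $X\neq0$, this contradicts the Poincar\'e--Birkhoff--Witt theorem.
\end{proof}

\begin{remark}
When $\bK=\bC$, the group $\Gamma$ is an ind-group isomorphic to $\bA^\infty$
as an ind-variety, so it is smooth in every sense. It is not nested. The
construction works with any unital algebra of countable dimension in place of
$U(\frl)$. Taking $\bC[z]$, we find that the singular group $\SL_2(\bC[z])$ is
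a closed subgroup of a smooth ind-group.
\end{remark}

\end{document}
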